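\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{The Erd\H{o}s-P\'osa function of every colorful minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protopapas, Thilikos, and Wiederrecht (2026) characterized the Erd\H{o}s-P\'osa property for colorful minors, that is, for minors whose branch sets have to meet several prescribed vertex sets. We determine the order of growth of the bounding function in all cases where one exists, for any number of colors and for connected and disconnected patterns alike. It is $\Theta(k)$ if the pattern is a forest and $\Theta(k\log k)$ otherwise. If the host graph excludes a fixed minor, then a linear bound always holds.

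The proof applies a contraction argument, which resembles the ball packing of Cames van Batenburg, Joret, and Ulmer, to a bounded-degree system of connected subgraphs, which is constructed by means of stable matchings.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} proved that if a graph does not have $k$ disjoint cycles, then its cycles can all be destroyed by deleting $O(k\log k)$ vertices. (Here and below, disjoint means vertex-disjoint.) Robertson and Seymour~\cite{RS} showed that the models of a graph $H$ satisfy a duality of this kind exactly when $H$ is planar. The size of the hitting set is now understood as well. It is $\Theta(k)$ if $H$ is a forest~\cite{FJW} and $\Theta(k\log k)$ otherwise~\cite{CHJR}, and it is linear for connected $H$ when the host graph excludes a fixed minor~\cite{FST}.

Much less is known when models have to reach prescribed sets of vertices. A general setting for this was introduced by Protopapas, Thilikos, and Wiederrecht~\cite{PTW1}. In a \emph{colorful graph}, each vertex carries a finite, possibly empty, set of colors. A \emph{model} of a colorful graph $H$ in a colorful graph $G$ consists of disjoint connected subgraphs of $G$, one \emph{branch set} for each vertex of $H$, such that adjacent vertices have adjacent branch sets and every color of a vertex appears in its branch set. We say that $H$ has the \emph{Erd\H{o}s-P\'osa property} (\emph{EP property}) if there is a \emph{bounding function} $f$ such that, for all $k\geq1$, every colorful graph has either $k$ disjoint models of $H$ or a set of at most $f(k)$ vertices meeting all of them. The least bounding function is denoted by $f_H$. For example, if $H$ is a single vertex with two colors, then $f_H(k)=k-1$ is Menger's theorem. A single vertex with three colors does not have the EP property.

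The colorful graphs with the EP property were recently characterized in~\cite{PTW2}, following related work of Kwon and Marx~\cite{KM}. On the quantitative side, the results we know of mostly concern a single color. For connected $H$ with one color, the rooted grid theorem~\cite{MSW,HLMR} leads to the bound $\widetilde O(k^{33})$, see~\cite{DHMMRS}. Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis~\cite[Conjecture~41]{DHMMRS} conjectured $O(k\log k)$ for one color and proved it for a triangle with one colored vertex. They also report a linear bound for trees with one color, due to Claus, Joret, Rambaud, and Robinson. With several colors there are two further difficulties. A connected model may have to join two prescribed sets, and models of components with different colors may be forced to cross each other. We are not aware of any general near-linear bound in that setting.

In this paper we settle the problem for any number of colors.

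\begin{thm}\label{thm:main}
Let $H$ be a non-empty colorful graph with the EP property. Then
\[
f_H(k)=\begin{cases}\Theta(k)&\text{if $H$ is a forest,}\\ \Theta(k\log k)&\text{otherwise.}\end{cases}
\]
Moreover, for every $t$, an $O(k)$ bounding function holds for host graphs with no $K_t$ minor. The hidden constants depend only on $H$, and on $t$ in the last statement.
\end{thm}

The theorem contains the one-color conjecture as a special case, and our proof of the upper bounds does not use the uncolored results of~\cite{FJW,CHJR,FST}. We derive it from Theorem~\ref{thm:general}, a statement about families of connected subgraphs that need not be defined by minors.

Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:balls} carries out the contraction argument in a structure that we call a frame, and Sections~\ref{sec:untangle} and~\ref{sec:frame} show how to obtain frames. Theorem~\ref{thm:main} is proved in Section~\ref{sec:colorful}, and Section~\ref{sec:open} lists some open problems.

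\section{A sketch of the proof}\label{sec:sketch}

Cames van Batenburg, Joret, and Ulmer~\cite{CJU}, building on K\"uhn and Osthus~\cite{KO} and Diestel and Rempel~\cite{DR}, prove Erd\H{o}s-P\'osa theorems as follows. Models of logarithmic size are removed greedily. When none is left, one packs disjoint balls, extends them to a partition of the graph, and contracts them. The result is a dense minor, which contains the desired models.

Suppose now that a model has to meet two sets $A$ and $B$. These sets can be arbitrarily far apart, so there may be no small model, and a dense minor may be of no use because its branch sets miss $A$ or $B$. Our argument uses a different unit of size. Assume that no set of fewer than $n$ vertices meets all models. We look for $O(n)$ connected subgraphs, each meeting both $A$ and $B$ and each intersecting only boundedly many of the others, whose union still contains a model after a small fraction of them is deleted. This is a \emph{frame}. Balls grown around members of a frame meet both $A$ and $B$, and contracting them yields a model that is covered by $O(\log n)$ members.

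To find a frame, we start from a minimum hitting set. If few vertices break it into bounded pieces, then there are $\Omega(n)$ disjoint models; splitting a solution in this way is reminiscent of~\cite{GLLMW}. Otherwise, a constant number of linkages already witness that it cannot be broken. We find them with the entropy analysis of the cut-matching game from~\cite{KKOV}.

The main difficulty is that a path of one linkage may cross very many paths of another. We resolve this by rooting one family in $A$ and the other in $B$, and shortening all paths towards their roots according to a stable matching. If few paths get shorter, we discard them. If many do, then the shortened paths have a dense intersection graph of bounded degree, and they form a frame themselves. The same operation separates the frames of different components of $H$.

\section{Ball packing in a frame}\label{sec:balls}

Graphs are finite, connected graphs are non-empty, and logarithms are natural. Let $G$ be a graph and let $A,B\subseteq V(G)$. An \emph{$(A,B)$-subgraph} is a connected subgraph that meets both $A$ and $B$. A \emph{bramble} is a family of connected subgraphs, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a vertex set meeting all of them. For a family $\cF$ of subgraphs, $\tau(\cF)$ denotes the least size of a vertex set meeting all its members.

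A family $\cF$ of $(A,B)$-subgraphs of $G$ is an \emph{$(A,B,r)$-family} if every subgraph of $G$ that has a bramble of order at least $r$ consisting of $(A,B)$-subgraphs contains a member of $\cF$. Such a family is \emph{light} if at least one of the following holds:
\begin{itemize}
\item $G$ has no $K_r$ minor;
\item there is a tree $T$ on at most $r$ vertices such that every subgraph of $G$ with a model of $T$ whose branch sets are $(A,B)$-subgraphs contains a member of $\cF$.
\end{itemize}

A \emph{system} is a finite family of connected subgraphs of $G$, with repetitions allowed. We write $\cS+\cT$ for the system consisting of the members of $\cS$ and those of $\cT$. A system has \emph{degree at most $D$} if each member meets at most $D$ members, itself included. Every vertex then lies in at most $D$ members.

Throughout, $n$ is a positive integer that sets the scale, and \emph{no constant depends on $n$, $G$, or the families}. A \emph{$D$-frame} for an $(A,B,r)$-family $\cF$ is a system of at most $Dn$ many $(A,B)$-subgraphs, of degree at most $D$, such that after the deletion of any set of at most $n/D$ members, the union of the remaining ones contains a member of $\cF$. A $D$-frame is a $D'$-frame for all $D'\geq D$. Deleting at most $n/(2D)$ members from a $D$-frame leaves a $2D$-frame.

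We rely on the following result.

\begin{thm}[Fiorini, Joret, Theis, and Wood~\cite{FJTW}]\label{thm:small}
For every $t$ there are $d_t$ and $c_t$ such that every $N$-vertex graph of average degree at least $d_t$ has a model of $K_t$ with at most $c_t\log N$ vertices in total.
\end{thm}

The next lemma merges balls until either they have many neighbors or few edges run between them. Its proof is the star contraction argument of Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW}.

\begin{lemma}\label{lem:merge}
For all integers $d,\Delta\geq1$ and all $\delta>0$ there is $s$ such that every graph $R$ of maximum degree at most $\Delta$ has either
\begin{itemize}
\item a model of a graph of minimum degree at least $d$ in which every branch set has at most $s$ vertices, or
\item a set of at most $\delta|V(R)|$ vertices whose deletion leaves only components with at most $s$ vertices.
\end{itemize}
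\end{lemma}
\begin{proof}
We maintain a partition of $V(R)$ into connected parts, starting with singletons. Suppose that the parts have size at most $s'$ and that $e$ edges join different parts. Contract the parts, and give each edge of the resulting simple graph a weight equal to the number of edges of $R$ that it represents.

If this graph has a subgraph of minimum degree at least $d$, we stop. Otherwise it is $(d-1)$-degenerate, so it is a union of $d$ forests and hence of $2d$ star forests. One of these has weight at least $e/(2d)$. Merge the parts in each of its stars. The new parts have size at most $s'(1+\Delta s')$, and at most $(1-\frac1{2d})e$ edges join different parts.

Initially $e\leq\Delta|V(R)|$. So after a number of rounds depending only on $d,\Delta,\delta$, we have either stopped with the first outcome or reached $e\leq\delta|V(R)|$. In the latter case, delete one end of each edge between different parts.
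\end{proof}

\begin{lemma}\label{lem:balls}
For all positive integers $r,D$ there is $C$ such that every $D$-frame for an $(A,B,r)$-family $\cF$ has at most $C\log(n+2)$ members whose union contains a member of $\cF$. If $\cF$ is light, then $C$ members suffice.
\end{lemma}
\begin{proof}
Let $\cS$ be the frame and let $U$ be the union of its members. Distances between members are measured in the intersection graph of $\cS$. Take a maximal collection $\cS_0$ of pairwise disjoint members, the \emph{centers}. Split the other members greedily into classes $\cS_1,\dots,\cS_D$, each consisting of pairwise disjoint members.

We grow a \emph{ball} from each center $J$, starting with $V(J)$. In step $i=1,\dots,D$, consider each $S\in\cS_i$ and each component $K$ of the graph obtained from $S$ by deleting the vertices assigned to balls before this step. As $S$ is connected and meets a center, $K$ has a neighbor in $S$ that is already assigned. Add $V(K)$ to the ball of one such neighbor. By induction, after step $i$ every vertex in the ball of $J$ lies in a member at distance at most $i$ from $J$.

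In the end the balls partition $V(U)$, and each of them induces an $(A,B)$-subgraph of $U$. A member meeting the ball of $J$ is at distance at most $D+1$ from $J$. Hence, with $D_1:=D^{D+1}$, every ball meets at most $D_1$ members and every member meets at most $D_1$ balls. Since every edge of $U$ lies in a member, the subgraph of $U$ induced by any $b$ balls is contained in the union of at most $D_1b$ members.

Let $R$ be the graph obtained from $U$ by contracting the balls. It has at most $Dn$ vertices and maximum degree at most $D_1^2$. Apply Lemma~\ref{lem:merge} to $R$, with an integer $d\geq\max\{r,d_r\}$ and $\delta=1/(D_1D^2)$.

Suppose first that deleting at most $\delta Dn$ balls leaves only components of $R$ with at most $s$ vertices. At most $n/D$ members of $\cS$ meet these balls, so the union of the other members contains some $F\in\cF$. Being connected, $F$ meets at most $s$ balls, and so it is covered by at most $D_1s$ members.

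Otherwise $R$ has a model of a graph $R'$ of minimum degree at least $d$, with branch sets of size at most $s$. By Theorem~\ref{thm:small}, $U$ has a model of $K_r$ whose branch sets are unions of balls and which uses at most $sc_r\log(Dn)$ balls. These branch sets are $(A,B)$-subgraphs and form a bramble of order $r$. The subgraph induced by these balls thus contains a member of $\cF$, as required. This case cannot occur if $G$ has no $K_r$ minor. If $\cF$ is light because of a tree $T$, then $R'$ contains $T$ as a subgraph, and $rs$ balls suffice.
\end{proof}

\section{Untangling two systems}\label{sec:untangle}

The following lemma is a form of the stable matching theorem of Gale and Shapley~\cite{GS}, and we prove it by the fixed point method (see Fleiner~\cite{Fleiner}). Stable matchings were used earlier to reroute paths, for instance in~\cite{CHR}.

\begin{lemma}\label{lem:stable}
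Let $\cS$ and $\cT$ be systems of degree at most $D$ in which each member has a root vertex, and let $m_1,m_2\geq D$. Then each member $S$ of $\cS+\cT$ has a connected subgraph $S'$ containing its root such that the resulting systems $\cS'$ and $\cT'$ satisfy the following.
\begin{enumerate}
\item For $S\in\cS$, the graph $S'$ meets at most $m_1$ members of $\cT'$, and it meets more than $m_1-D$ of them if $S'\neq S$.
\item For $T\in\cT$, the graph $T'$ meets at most $m_2$ members of $\cS'$, and it meets more than $m_2-D$ of them if $T'\neq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the vertices of each member, starting at its root, so that every non-empty initial segment induces a connected subgraph of that member. Call these subgraphs its \emph{prefixes}. Given a choice $\mathbf t$ of one prefix for each member of $\cT$, let $\alpha(\mathbf t)$ choose for each $S\in\cS$ the longest prefix that meets at most $m_1$ of the prefixes in $\mathbf t$. It exists because the root lies in at most $D$ of them. Define $\beta(\mathbf s)$ symmetrically, using $m_2$.

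Both $\alpha$ and $\beta$ reverse coordinatewise inclusion, so $\beta\circ\alpha$ preserves it. Iterating $\beta\circ\alpha$ from the choice of all the full members gives a decreasing sequence, which ends in a fixed point $\cT'$. Let $\cS':=\alpha(\cT')$, so that $\cT'=\beta(\cS')$. The upper bounds hold by definition. If $S'\neq S$, then the next prefix of $S$ meets more than $m_1$ members of $\cT'$, and its last vertex lies in at most $D$ of them. This gives the first lower bound, and the second is symmetric.
\end{proof}

In the next lemma we turn a dense intersection graph into a bramble, as Reed and Wood~\cite{RW} did for grid-like minors. The system $\cR$ is only needed for disconnected patterns.

\begin{lemma}\label{lem:untangle}
For all positive integers $r,D$ and all $\delta\in(0,1]$ there is an integer $D'$ with the following property. Let $\cF$ be an $(A,B,r)$-family, and let $\cR,\cS,\cT$ be systems such that $\cR+\cS$ and $\cR+\cT$ have degree at most $D$. Suppose that $|\cS|,|\cT|\leq Dn$, that every member of $\cS$ meets $B$, and that every member of $\cT$ meets $A$. Then there are systems $\cS^-$ and $\cT^*$ such that $\cS^-$ is obtained from $\cS$ by deleting at most $\delta n$ members, $\cR+\cS^-+\cT^*$ has degree at most $D'$, and either
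\begin{enumerate}
\item[(a)] $\cT^*$ is obtained from $\cT$ by deleting at most $\delta n$ members, or
\item[(b)] $\cT^*$ is a $D'$-frame for $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set
\begin{align*}
L&:=Dd_{4Dr}+1, & m_2&:=D+\lceil L/\delta\rceil,\\
m_1&:=D+\lceil m_2D/\delta\rceil, & D'&:=2(m_1+1)(2D+m_1).
\end{align*}
Root the members of $\cS$ in $B$ and those of $\cT$ in $A$, and apply Lemma~\ref{lem:stable}. Call a member $S$ \emph{shortened} if $S'\neq S$. Let $I$ be the bipartite intersection graph between $\cS'$ and $\cT'$. It has at most $m_2Dn$ edges, so at most $m_2Dn/(m_1-D)\leq\delta n$ members of $\cS$ are shortened. Let $\cS^-$ consist of the others.

If at most $\delta n$ members of $\cT$ are shortened, let $\cT^*$ consist of the others, so that (a) holds. Otherwise, let $\cT^*$ have one member $S'\cup T'$ for each edge $S'T'$ of $I$.

The system $\cR+\cS'+\cT'$ has degree at most $2D+m_1$. In both cases, each member of $\cR+\cS^-+\cT^*$ is the union of at most two members of that system, and each of the latter is used at most $m_1+1$ times. Hence $\cR+\cS^-+\cT^*$ has degree at most $D'$.

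It remains to verify (b) in the second case. The members of $\cT^*$ are $(A,B)$-subgraphs, and there are at most $m_2Dn\leq D'n$ of them. The graph $I$ has at most $2Dn$ vertices and at least $\delta n(m_2-D)\geq Ln$ edges. Delete at most $n$ members of $\cT^*$ and the corresponding edges of $I$. The average degree of $I$ is still at least $(L-1)/D=d_{4Dr}$, so what is left of $I$ has a model of $K_{4Dr}$. Merging branch sets in pairs gives a model of $K_{2Dr}$ in which every branch set contains an edge.

For such a branch set $X$, let $G_X$ be the union of the members of $\cS'+\cT'$ that belong to $X$. This graph is connected, it contains a root in $A$ and a root in $B$, and it lies in the union of the remaining members of $\cT^*$. The $2Dr$ graphs $G_X$ intersect pairwise, and every vertex of $G$ lies in at most $2D$ of them. They therefore form a bramble of order at least $r$, and the union of the remaining members contains a member of $\cF$.
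\end{proof}

\section{Finding a frame}\label{sec:frame}

We use three standard facts.
\begin{enumerate}
\item[(F1)] Let $\Pi$ be a partition of a set $Y\subseteq V(G)$. A \emph{$\Pi$-path} has its ends in different parts and no internal vertex in $Y$. If there are at most $\nu$ disjoint $\Pi$-paths, then some set of at most $2\nu$ vertices meets all $\Pi$-paths. This follows from Mader's theorem~\cite{Mader}.
\item[(F2)] The maximum order of a bramble in a graph is its treewidth plus one~\cite{ST}.
\item[(F3)] A graph with at most $h$ vertices and treewidth less than $w$ has a set of at most $wh/M$ vertices whose deletion leaves only components with at most $M$ vertices. (In a rooted tree-decomposition, take a lowest node whose subtree covers more than $M$ vertices. Delete its bag, set aside the other vertices covered by the subtree, and repeat.)
\end{enumerate}

A partition is \emph{$M$-fine} if all its parts have at most $M$ elements. It \emph{cuts} a pair if the two elements lie in different parts. The next lemma adapts the entropy argument of Khandekar, Khot, Orecchia, and Vishnoi~\cite{KKOV}. What matters is that $c$ is logarithmic in $M$ and independent of $h$.

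\begin{lemma}\label{lem:game}
Let $M\geq2$ and $c:=\lfloor64\log(2M)\rfloor+1$. Let $\mathcal M$ be a collection of matchings on a set $Y$ of size $h\geq1$. Suppose that every $M$-fine partition of $Y$ cuts at least $h/8$ pairs of some matching in $\mathcal M$. Then there are at most $c$ matchings in $\mathcal M$, repetitions allowed, such that every $M$-fine partition cuts more than $h/128$ edges of the multigraph that they form.
\end{lemma}
\begin{proof}
Start with no matching. As long as some $M$-fine partition cuts at most $h/128$ of the chosen edges, add a matching of which this partition cuts at least $h/8$ pairs. We show that the process stops after at most $c$ rounds.

Each $y\in Y$ holds a probability distribution $p_y$ on $Y$, initially concentrated on $y$. When a matching is added, for each of its pairs $xy$ we replace both $p_x$ and $p_y$ by $(p_x+p_y)/2$. Let $\Phi$ be the sum of the entropies of all $p_y$. Initially $\Phi=0$, and by concavity no averaging decreases $\Phi$.

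Suppose that after $i$ rounds an $M$-fine partition $\Pi$ cuts at most $h/128$ of the chosen edges. Let $\lambda_y$ be the mass of $p_y$ outside the part of $\Pi$ that contains $y$. Follow the sum of the $\lambda_y$ through the first $i$ rounds, with $\Pi$ fixed. It starts at $0$, it is unchanged by averaging over an uncut pair, and it grows by at most $1$ for a cut pair. Hence $\sum_y\lambda_y\leq h/128$.

This has two consequences. First, $p_y$ is supported on at most $2^i$ elements, so its entropy is at most $\log2+\log M+\lambda_y\log(2^i)$. Thus
\begin{equation}\label{eq:entropy}
\Phi\leq h\log(2M)+hi/128.
\end{equation}
Second, at most $h/32$ elements have $\lambda_y>1/4$. If the next matching is chosen for $\Pi$, it therefore has at least $3h/32$ cut pairs $xy$ with $\lambda_x,\lambda_y\leq1/4$. For such a pair, $p_x$ and $p_y$ are both at total variation distance at least $1/4$ from their average. The entropy gained by averaging is the sum of their relative entropies with respect to the average. By Pinsker's inequality, this is at least $2\cdot2\cdot(1/4)^2=1/4$.

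So every round increases $\Phi$ by at least $3h/128$. If the process has not stopped after $c$ rounds, then~\eqref{eq:entropy} gives $3c/128\leq\log(2M)+c/128$, contrary to the choice of $c$.
\end{proof}

\begin{thm}\label{thm:frame}
For every $r$ there is an integer $D$ such that every $(A,B,r)$-family $\cF$ with $\tau(\cF)\geq n$ has a $D$-frame.
\end{thm}
\begin{proof}
Choose an integer $M\geq2$ such that, with $c$ as in Lemma~\ref{lem:game} and $w:=(2c+1)r$, we have $M\geq256cw$. This is possible since $c=O(\log M)$. If $\cF$ has $\lceil n/(4M)\rceil$ disjoint members, then they form an $8M$-frame. So we assume that it does not.

The proof rests on three claims.

\begin{claim}\label{clm:terminals}
There are a set $Y\subseteq A$ of size $h$, with $n/2\leq h\leq n$, and disjoint paths $P_y$ from $y$ to $B$, for $y\in Y$, such that the following holds. For every $Z\subseteq V(G)$ with $|Z|\leq h/4$, some component of $G-Z$ contains more than $M$ vertices of $Y$.
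\end{claim}

\begin{claim}\label{clm:linkages}
There are families $\cQ_1,\dots,\cQ_c$, each consisting of disjoint paths with two distinct ends in $Y$ and no internal vertex in $Y$, such that the following holds. Let $J$ be the multigraph on $Y$ with an edge between the ends of each path in each family. Then $J-Y_0$ has treewidth at least $w$ whenever $|Y_0|\leq h/(256c)$.
\end{claim}

For $y\in Y$, let $W_y$ be the union of $P_y$ and all paths of $\cQ_1,\dots,\cQ_c$ that end in $y$. This is an $(A,B)$-subgraph.

\begin{claim}\label{clm:degree}
There is an integer $D_0$ depending only on $r$ such that either $\cF$ has a $D_0$-frame, or there is $Y'\subseteq Y$ with $|Y\setminus Y'|\leq h/(512c)$ for which the system $(W_y)_{y\in Y'}$ has degree at most $D_0$.
\end{claim}

Let us deduce the theorem from these claims. We may assume the second outcome of Claim~\ref{clm:degree}, and we show that $(W_y)_{y\in Y'}$ is a $D$-frame for $D:=\max\{D_0,1024c\}$. Delete at most $n/D\leq h/(512c)$ members, and let $Y''$ index the remaining ones. By Claim~\ref{clm:linkages} and (F2), $J[Y'']$ has a bramble of order greater than $w$. For each element $X$ of this bramble, let $G_X:=\bigcup_{y\in V(X)}W_y$.

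If $y$ and $z$ are adjacent in $J$, then $W_y$ and $W_z$ share a path. Hence the graphs $G_X$ are $(A,B)$-subgraphs and intersect pairwise. Every vertex of $G$ lies in at most $2c+1$ of the graphs $W_y$. So a set of $b$ vertices meeting every $G_X$ yields a set of at most $(2c+1)b$ vertices of $J$ meeting every $X$. It follows that the graphs $G_X$ form a bramble of order at least $r$, and $\bigcup_{y\in Y''}W_y$ contains a member of $\cF$, as desired.

We turn to the proofs of the claims.

\begin{proof}[Proof of Claim~\ref{clm:terminals}]
Let $X^*$ be a minimum set of vertices meeting all members of $\cF$. We first observe that for every $Z\subseteq V(G)$,
\begin{equation}\label{eq:exchange}
\parbox{0.8\textwidth}{at most $|Z|$ vertices of $X^*$ lie in $Z$ or in components of $G-Z$ that contain no member of $\cF$.}
\end{equation}
Indeed, members of $\cF$ are connected, so replacing these vertices by $Z$ gives another set that meets all members.

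Choose $X\subseteq X^*$ with $|X|=n$. If $Z$ meets all $X$--$A$ paths, then no component of $G-Z$ that meets $X$ contains a member of $\cF$, so $|Z|\geq n$ by~\eqref{eq:exchange}. By Menger's theorem, there are disjoint paths $P^A_x$ from $x$ to $A$, for $x\in X$. In the same way, there are disjoint paths $P^B_x$ from $x$ to $B$. Let $a(x)$ be the end of $P_x^A$ in $A$.

A set meeting all $a(X)$--$B$ paths meets each of the $n$ connected graphs $P_x^A\cup P_x^B$, and no vertex lies in more than two of them. Menger's theorem thus gives $h\geq n/2$ disjoint $a(X)$--$B$ paths. Let $Y\subseteq a(X)$ be the set of their first vertices.

Suppose that $|Z|\leq h/4$ and that every component of $G-Z$ contains at most $M$ vertices of $Y$. Among the $h$ vertices $x\in X$ with $a(x)\in Y$, at most $h/4$ are such that $P_x^A$ meets $Z$. By~\eqref{eq:exchange}, at most $h/4$ lie in a component of $G-Z$ without a member of $\cF$. So at least $h/2$ vertices of $Y$ lie in components that contain a member of $\cF$. There are then at least $h/(2M)\geq n/(4M)$ such components, contrary to our assumption.
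\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:linkages}]
Let $\Pi$ be an $M$-fine partition of $Y$. If $Z$ meets all $\Pi$-paths, then every component of $G-Z$ meets at most one part, so $|Z|>h/4$ by Claim~\ref{clm:terminals}. By (F1), there are more than $h/8$ disjoint $\Pi$-paths. We can therefore apply Lemma~\ref{lem:game} to the matchings formed by the ends of disjoint paths that have no internal vertex in $Y$. Adding empty families if necessary, we obtain $\cQ_1,\dots,\cQ_c$ such that every $M$-fine partition cuts more than $h/128$ edges of $J$. Note that $J$ has maximum degree at most $c$.

Suppose that $|Y_0|\leq h/(256c)$ and that $J-Y_0$ has treewidth less than $w$. By (F3), there is a set $Y_1$ of at most $wh/M\leq h/(256c)$ vertices such that all components of $J-Y_0-Y_1$ have at most $M$ vertices. These components, together with the singletons from $Y_0\cup Y_1$, form an $M$-fine partition. It cuts at most $c\,|Y_0\cup Y_1|\leq h/128$ edges, a contradiction.
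\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:degree}]
Let $Q_y^i$ be the path of $\cQ_i$ that ends in $y$, or the one-vertex path $y$ if there is none. The system $(Q_y^i)_{y\in Y}$ has degree at most $2$. Let $W_y^i:=P_y\cup Q_y^1\cup\dots\cup Q_y^i$, and let $\delta:=1/(2048c^2)$. Unless we find a frame on the way, we construct for $i=0,\dots,c$ a set $Y^i\subseteq Y$ with $|Y\setminus Y^i|\leq2i\delta n$ such that $(W_y^i)_{y\in Y^i}$ has degree bounded in terms of $r$.

Take $Y^0:=Y$. Given $Y^i$, apply Lemma~\ref{lem:untangle} with $\cR$ empty, $\cS=(W_y^i)_{y\in Y^i}$, and $\cT=(Q_y^{i+1})_{y\in Y^i}$. This is allowed because $W_y^i$ meets $B$ and $y\in A$. In outcome (b) we have a frame. In outcome (a), let $Y^{i+1}$ be the set of those $y\in Y^i$ for which neither $W_y^i$ nor $Q_y^{i+1}$ was deleted. Then $(W_y^{i+1})_{y\in Y^{i+1}}$ has degree at most $2D'$.

As there are only $c$ steps, all constants depend only on $r$. Finally, $W_y^c=W_y$ and $2c\delta n\leq h/(512c)$, so we can take $Y':=Y^c$.
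\end{proof}

This completes the proof of Theorem~\ref{thm:frame}.
\end{proof}

\section{Erd\H{o}s-P\'osa for colorful minors}\label{sec:colorful}

We first prove a general packing theorem for several families at once.

\begin{thm}\label{thm:general}
For all positive integers $p,r$ there is $C$ such that the following holds. For $i=1,\dots,p$, let $\cF_i$ be an $(A_i,B_i,r)$-family in a graph $G$. Suppose that, whenever $i<j$, one of the sets $A_j,B_j$ is equal to $A_i$, $B_i$, or $V(G)$. Then for every $k\geq1$, either there are $pk$ pairwise disjoint subgraphs, $k$ from each family, or
\[
\tau(\cF_i)\leq Ck\log(k+1)\quad\text{for some }i.
\]
If all the families are light, the bound can be replaced by $Ck$.
\end{thm}
\begin{proof}
Suppose that $\tau(\cF_i)\geq n$ for all $i$, where $n$ will be chosen at the end. By Theorem~\ref{thm:frame}, each $\cF_i$ has a $D$-frame $\cS_i$. We modify these frames, increasing $D$ a bounded number of times, until $\cS_1+\dots+\cS_p$ has degree at most $D$.

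Process the pairs $(i,j)$ with $i<j$ in order of increasing $j$, and for fixed $j$ in order of increasing $i$. We maintain that, when $(i,j)$ is reached, each of $\cS_1,\dots,\cS_p$ is a $D$-frame for its family, and both
\[
\cS_1+\dots+\cS_{j-1}\qquad\text{and}\qquad\cS_1+\dots+\cS_{i-1}+\cS_j
\]
have degree at most $D$. This holds for the first pair.

The definitions are symmetric in $A_j$ and $B_j$, so for the pair $(i,j)$ we may assume that $B_j\in\{A_i,B_i,V(G)\}$. Then every member of $\cS_i$ meets $B_j$, and every member of $\cS_j$ meets $A_j$. Apply Lemma~\ref{lem:untangle} to the family $\cF_j$, with
\[
\cR=\cS_1+\dots+\cS_{i-1},\qquad\cS=\cS_i,\qquad\cT=\cS_j,\qquad\delta=1/(2D).
\]
Replace $\cS_i$ by $\cS^-$, replace $\cS_j$ by $\cT^*$, and replace $D$ by $\max\{2D,D'\}$. In both outcomes of the lemma, all our systems are again $D$-frames, and $\cS_1+\dots+\cS_i+\cS_j$ has degree at most $D$. The system $\cS_1+\dots+\cS_{j-1}$ has only lost members. So the invariant holds for the next pair. After the last pair, $\cS_1+\dots+\cS_p$ has degree at most $D$, where $D$ depends only on $p$ and $r$.

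Let $C_0$ be the constant of Lemma~\ref{lem:balls} for $2D$-frames. We choose the $pk$ subgraphs one at a time. To choose one from $\cF_i$, take at most $C_0\log(n+2)$ members of the current system $\cS_i$ whose union contains a member of $\cF_i$. Then delete from all the systems every member that meets this union. This deletes at most $DC_0\log(n+2)$ members, and it ensures that later choices are disjoint from the present one. All the systems remain $2D$-frames throughout, provided that
\[
pk\cdot DC_0\log(n+2)\leq n/(2D).
\]
This holds for $n=\lceil Ck\log(k+1)\rceil$ if $C$ is large enough in terms of $p$ and $r$. If the families are light, the factor $\log(n+2)$ disappears and we take $n=\lceil Ck\rceil$. In either case we obtain the packing, unless $\tau(\cF_i)\leq n-1$ for some $i$.
\end{proof}

To apply this to colorful minors, we need two results of Protopapas, Thilikos, and Wiederrecht. Let $\Gamma_t$ be the \emph{segregated grid}: the $2t\times2t$ grid in which the first $t$ vertices of the first column have color $1$, the other $t$ vertices of that column have color $2$, and no other vertex is colored. The \emph{torso} of $X\subseteq V(G)$ is obtained from $G[X]$ by turning the neighborhood of each component of $G-X$ into a clique. The first result is the two-color case of~\cite[Theorem~1.3]{PTW1}.

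\begin{thm}[\cite{PTW1}]\label{thm:grid}
There is a function $g$ such that every colorful graph $G$ with colors in $\{1,2\}$ has either a model of $\Gamma_t$, or a set $X$ of vertices whose torso has treewidth at most $g(t)$ and such that no component of $G-X$ has both colors.
\end{thm}

The second is the necessity part of their characterization.

\begin{thm}[\cite{PTW2}]\label{thm:char}
If a colorful graph $H$ has the EP property, then:
\begin{enumerate}
\item[(i)] every component of $H$ has at most two colors and, once these are renamed to lie in $\{1,2\}$, has a model in $\Gamma_t$ for some $t$;
\item[(ii)] any two components of $H$ that have two colors each have a color in common.
\end{enumerate}
\end{thm}

Our upper bounds use only properties (i) and (ii) of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_1,\dots,H_p$ be the components of $H$, listing those with two colors first. Fix an integer $t_0$ for which (i) holds for all of them, and let $G$ be a colorful graph. For each color of $H_i$, take the set of vertices of $G$ that have this color. Call these sets $A_i$ and $B_i$, using $V(G)$ for the missing ones if $H_i$ has fewer than two colors. Let $\cF_i$ be the family of connected subgraphs of $G$ that contain a model of $H_i$. All its members are $(A_i,B_i)$-subgraphs.

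We claim that $\cF_i$ is an $(A_i,B_i,r)$-family for every $r\geq g(t_0)+2$. Let $G'\subseteq G$ have a bramble of order at least $r$ consisting of $(A_i,B_i)$-subgraphs. Recolor $G'$, giving color $1$ to $A_i$ and color $2$ to $B_i$, and apply Theorem~\ref{thm:grid}. Suppose that it returns a set $X$. Every element of the bramble has both colors and hence meets $X$. The vertices in $X$ of any connected subgraph of $G'$ induce a connected subgraph of the torso. Applying this to the elements of the bramble, and to the union of any two of them together with a joining edge if needed, shows that their traces on $X$ form a bramble in the torso. Its order is at least $r$, which contradicts (F2). So $G'$ has a model of $\Gamma_{t_0}$, and therefore it contains a member of $\cF_i$. This proves the claim.

By (ii) and the chosen order of the components, the hypothesis of Theorem~\ref{thm:general} holds. If there are $pk$ disjoint subgraphs, $k$ from each family, then $G$ has $k$ disjoint models of $H$. Otherwise some $\cF_i$ has a hitting set of size $O(k\log(k+1))$, and this set meets every model of $H$.

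If $H$ is a forest, take $r\geq|V(H)|$. Each $\cF_i$ is then light, with the underlying tree of $H_i$ in the role of $T$. If $G$ has no $K_t$ minor, take $r\geq t$, and again each $\cF_i$ is light. In both cases the hitting set has size $O(k)$.

It remains to give the lower bounds. The disjoint union of $k-1$ copies of $H$ shows that $f_H(k)\geq k-1$. If every vertex of the host graph carries all the colors of $H$, then the models of $H$ are those of its underlying planar graph. When this graph has a cycle, the known $\Omega(k\log k)$ lower bound for uncolored graphs therefore applies, see~\cite{FJW,CHJR}.
\end{proof}

\section{Open problems}\label{sec:open}

The constants in Theorem~\ref{thm:main} are very large, since Lemmas~\ref{lem:merge} and~\ref{lem:untangle} involve iterated growth of the parameters.

\begin{question}
Is $f_H(k)\leq|V(H)|^{O(1)}\,k\log(k+1)$ for every colorful graph $H$ with the EP property?
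\end{question}

In a model, a colored vertex may be attached to the rest of its branch set by a single path. This is why shortening towards the roots does no harm. For a cycle that has to pass through a prescribed vertex, two paths would have to be preserved together. Huynh, Joos, and Wollan~\cite{HJW} proved that cycles meeting two prescribed sets have the EP property, and our argument does not cover them.

\begin{question}
Do cycles that meet each of two prescribed vertex sets admit an $O(k\log k)$ bounding function?
\end{question}

The same can be asked for cycles of length $\ell$ modulo $m$, for those pairs $(\ell,m)$ for which the EP property holds. These pairs were determined in~\cite{GHKOY}.

\end{document}
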